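\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\SN}{{\mathbb S}^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\qed\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.\enspace}}{\hfill\qed\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Asymptotics at a dipole type singularity]{A short proof of the
asymptotics of solutions to Schr\"odinger equations at a dipole type
singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
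\noindent Felli, Marchini, and Terracini determined the behavior at the pole
of positive solutions to Schr\"odinger equations with an anisotropic
inverse-square potential. We obtain their theorem, with its Cauchy type
formula, by inserting two explicit test functions in the equation. No sign
condition on the solution is needed. The accompanying $L^\infty$ estimate and
the semilinear result are recovered as well.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{s:intro}

An electron in the field of a point-like polar molecule feels a potential
proportional to $(x\cdot{\mathbf d})/|x|^3$, where ${\mathbf d}$ is the axis
of the dipole \cite{leblond}. The corresponding Hamiltonian is the model for
the operators
\[
{\mathcal L}_a:=-\Delta-\frac{a(x/|x|)}{|x|^2}\quad\text{in }\R^N,
\qquad N\geq3,\quad a\in L^\infty(\SN).
\]
Since the potential scales like the Laplacian, it can force solutions to
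vanish or to blow up at the origin. The exact rate and profile were found in
\cite{FMT}. The purpose of this paper is to give a short and elementary proof
of that result.

The proof in \cite{FMT} first treats radial perturbations of ${\mathcal L}_a$
by a full eigenfunction expansion, summed with the help of Weyl's law. It then
passes to general perturbations by means of sub- and supersolutions and a
weighted Brezis--Kato iteration. A second proof, due to Felli, Ferrero, and
Terracini \cite{FFT,FFT2}, combines a Pohozaev identity, Almgren's
monotonicity formula, and a blow-up analysis. It yields more, since it allows
magnetic potentials and identifies the leading term of every nontrivial
solution. For constant $a$, the behavior at the pole can also be studied
through H\"older regularity for degenerate equations \cite{FS} or by
comparison arguments \cite{GR}. Limits of quotients of positive solutions to
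Fuchsian equations are treated in \cite{pinchover,FP}.

Throughout the paper we assume that
\begin{equation}\label{eq:Lambda}
\Lambda_N(a):=\sup_{w\in{\mathcal D}^{1,2}(\R^N)\setminus\{0\}}
\frac{\int_{\R^N}|x|^{-2}a(x/|x|)\,w^2\,dx}{\int_{\R^N}|\n w|^2\,dx}<1,
\end{equation}
where ${\mathcal D}^{1,2}(\R^N)$ is the completion of $C^\infty_{\rm c}(\R^N)$
in the norm $\|\n w\|_{L^2}$. Let $\mu_1$ be the lowest eigenvalue of
$-\Delta_{\SN}-a$ and let $\psi_1$ be its positive eigenfunction with
$\|\psi_1\|_{L^2(\SN)}=1$. As is standard, $\psi_1\in C^1(\SN)$ and
$\min\psi_1>0$. We put
\[
\sigma:=-\frac{N-2}2+\sqrt{\Big(\frac{N-2}2\Big)^{2}+\mu_1},\qquad
\varphi(x):=|x|^\sigma\psi_1(x/|x|);
\]
the radicand is positive by Lemma \ref{l:phi}. A function $u\in H^1(\Omega)$
is a weak solution to ${\mathcal L}_au=F$ in $\Omega$ if
\[
\int_\Omega\Big(\n u\cdot\n w-\frac{a(x/|x|)}{|x|^2}\,uw\Big)dx
=\int_\Omega Fw\,dx\qquad\text{for all }w\in H^1_0(\Omega).
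\]
The main result is \cite[Theorem 1.1]{FMT}, stated here without the hypothesis
$u\geq0$.

\begin{Theorem}\label{t:main}
Assume \eqref{eq:Lambda}. Let $\Omega\subset\R^N$ be bounded and open, with
$0\in\Omega$, and let $q\in L^\infty_{\rm loc}(\Omega\setminus\{0\})$ satisfy
$q(x)=O(|x|^{-2+\e})$ as $x\to0$, for some $\e>0$. If $u\in H^1(\Omega)$ is a
weak solution to
\begin{equation}\label{eq:lin}
{\mathcal L}_au=q\,u
\end{equation}
in $\Omega$, then $u/\varphi$ extends to a continuous function on $\Omega$ and,
whenever $\overline{B_R}\subset\Omega$,
\begin{multline}\label{eq:cauchy}
\lim_{x\to0}\frac{u(x)}{\varphi(x)}
=\int_{\SN}\bigg(R^{-\sigma}u(R\theta)
+\int_0^R\frac{t^{1-\sigma}}{2\sigma+N-2}\,q(t\theta)u(t\theta)\,dt\\
-R^{-2\sigma-N+2}\int_0^R\frac{t^{N-1+\sigma}}{2\sigma+N-2}\,
q(t\theta)u(t\theta)\,dt\bigg)\psi_1(\theta)\,dV(\theta).
\end{multline}
The limit is positive if $u\geq0$ and $u\not\equiv0$ on the component of
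$\Omega$ containing $0$.
\end{Theorem}

The idea is the following. The quotient $v=u/\varphi$ solves
$-\dive(\varphi^2\n v)=q\varphi^2v$. Although the weight $\varphi^2$ is not
radial, the Green function of this operator in a ball, with pole at the
center, is radial and explicit. Let $G_r$ be its truncation at radius $r$.
Testing with $vG_r$ shows that the spherical means of $v^2$ are bounded and
that $\int|x|^{2-N}|\n v|^2\,dx$ converges at the origin, so that $v$ is almost
constant on small annuli. Testing with $G_r$ identifies the constant and gives
\eqref{eq:cauchy}. No higher eigenfunction, barrier, Pohozaev identity, or
classification of blow-up limits is involved, and elliptic regularity is used
only away from the pole. The whole proof is contained in Sections
\ref{s:ground} and \ref{s:sing}.

The ingredients are classical. The substitution $u=\varphi v$ goes back to
Jacobi and is also the starting point of \cite[Section 3]{FMT}. Bounding
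$\int|x|^{2-N}|\n v|^2\,dx$ by testing with a Green function is a familiar
device in regularity theory, see \cite{HW,ACF}. Identity \eqref{eq:second}
below is an integrated form of the elementary formula for the derivative of the
height function in \cite{FFT}. Our contribution is the observation that, after
the substitution, this identity controls the perturbation by itself and makes
the monotonicity of the frequency unnecessary.

The two other main results of \cite{FMT}, Theorems 1.2 and 1.3 there, follow
with little extra work. They are proved in Sections \ref{s:bk} and
\ref{s:semi} and play no role in the proof of Theorem \ref{t:main}. We write
$2^*=\frac{2N}{N-2}$.

\begin{Theorem}\label{t:bk}
Let $a$ and $\Omega$ be as in Theorem \ref{t:main}, let $N/2<s<\infty$, and
suppose that
$\|V\|:=\big(\int_\Omega\varphi^{2^*}|V|^s\,dx\big)^{1/s}<\infty$. If
$\Omega'\Subset\Omega$, then all weak solutions $u\in H^1(\Omega)$ to
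${\mathcal L}_au=\varphi^{2^*-2}Vu$ in $\Omega$ satisfy
\[
\|u/\varphi\|_{L^\infty(\Omega')}\leq C\|u\|_{L^{2^*}(\Omega)},
\]
with $C$ determined by $N$, $a$, $s$, $\|V\|$, $\dist(\Omega',\partial\Omega)$,
and $\diam\Omega$.
\end{Theorem}

\begin{Theorem}\label{t:semi}
Let $a$ and $\Omega$ be as in Theorem \ref{t:main} and suppose that
$|f(x,z)|\leq C(|z|+|z|^{2^*-1})$ for a.e. $x\in\Omega$ and all $z\in\R$. Then
the conclusions of Theorem \ref{t:main}, with $qu$ replaced by $f(\cdot,u)$ in
\eqref{eq:cauchy}, hold for every weak solution $u\in H^1(\Omega)$ to
${\mathcal L}_au=f(x,u)$ in $\Omega$.
\end{Theorem}

\medskip\noindent
{\bf Notation.} The following symbols are fixed from now on.
\begin{itemize}
\item[-] $B_r:=\{|x|<r\}$ and $A:=\{1/2<|x|<2\}$.
\item[-] $dV$ is the surface measure on $\SN$.
\item[-] $\kappa:=2\sigma+N-2$.
\item[-] $\av{g}_r:=\int_{\SN}g(r\theta)\psi_1^2(\theta)\,dV(\theta)$. Thus
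$\av{1}_r=1$ and, in polar coordinates,
\begin{equation}\label{eq:polar}
\int_{B_R}g\,\varphi^2\,dx=\int_0^Rt^{\kappa+1}\av{g}_t\,dt.
\end{equation}
\item[-] $q_\lambda(y):=\lambda^2q(\lambda y)$ for $\lambda>0$.
\end{itemize}

\section{The angular component and the ground state}\label{s:ground}

Besides the inequalities of Hardy and Sobolev, we rely on two textbook facts.
The first is the Poincar\'e inequality on $A$, which together with the trace
inequality gives
\begin{equation}\label{eq:poinc}
\|g\|_{L^2(A)}\leq C\big(\|\n g\|_{L^2(A)}+|\av{g}_1|\big),\qquad g\in H^1(A).
\end{equation}
The second is the interior estimate for uniformly elliptic equations. Let $D$
be bounded and open, $N/2<s\leq\infty$, $M^{-1}\leq\alpha(x)\leq M$,
$\|c\|_{L^s(D)}\leq M$, and $h\in L^s(D)$. If $g\in H^1(D)$ weakly solves
$-\dive(\alpha\n g)=cg+h$, then $g$ is continuous in $D$ and, for each compact
$\Sigma\subset D$,
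\begin{equation}\label{eq:int}
\max_\Sigma|g|\leq C(N,s,M,D,\Sigma)\big(\|g\|_{L^2(D)}+\|h\|_{L^s(D)}\big).
\end{equation}
See \cite[Theorems 8.17 and 8.22]{GT} for $s=\infty$, which is all that
Theorem \ref{t:main} requires, and \cite[Chapter 4]{HL} in general.

The two lemmas of this section are well known (cf.
\cite{terracini,FMT}); we include their proofs.

\begin{Lemma}\label{l:phi}
We have $\mu_1>-(N-2)^2/4$, and hence $\kappa>0$. Moreover
$|\n\varphi|\leq C\varphi/|x|$, $\varphi\in H^1(B_R)$ for all $R>0$, and
${\mathcal L}_a\varphi=0$ weakly in $\R^N\setminus\{0\}$.
\end{Lemma}

\begin{pf}
For $g\in C^\infty_{\rm c}(\R)$ let
$w=|x|^{-(N-2)/2}g(\log|x|)\psi_1(x/|x|)$. Polar coordinates,
\eqref{eq:Lambda}, and Hardy's inequality give
\begin{align*}
\int_\R(g')^2+\Big(\frac{(N-2)^2}4+\mu_1\Big)\int_\R g^2
&=\int_{\R^N}\Big(|\n w|^2-\frac{a(x/|x|)}{|x|^2}w^2\Big)dx\\
&\geq(1-\Lambda_N(a))\frac{(N-2)^2}4\int_\R g^2.
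\end{align*}
Since $\int(g')^2/\int g^2$ can be arbitrarily small, the first claim follows.
The gradient bound holds by homogeneity, and $|x|^{\sigma-1}\in L^2(B_R)$
because $\kappa>0$. The equation follows from $\sigma(\sigma+N-2)=\mu_1$.
\end{pf}

\begin{Lemma}\label{l:sub}
Let $q\in L^{N/2}(B_R)$, let $u\in H^1(B_R)$ weakly solve \eqref{eq:lin} in
$B_R$, and set $v=u/\varphi$. Then
\begin{equation}\label{eq:v}
\int_{B_R}\varphi^2\,\n v\cdot\n z\,dx=\int_{B_R}q\varphi^2vz\,dx
\qquad\text{whenever }\varphi z\in H^1_0(B_R).
\end{equation}
\end{Lemma}

\begin{pf}
Put $w=\varphi z$. If $w\in C^\infty_{\rm c}(B_R\setminus\{0\})$, we integrate
the identity
\[
\varphi^2\,\n v\cdot\n z=\n u\cdot\n w-\n\varphi\cdot\n(uw/\varphi)
\]
and use the equations for $u$ and $\varphi$. The terms containing $a$ cancel,
leaving \eqref{eq:v}. Such functions $w$ are dense in $H^1_0(B_R)$, as
$N\geq3$. Both sides of \eqref{eq:v} are continuous in $w\in H^1_0(B_R)$: the
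right one by Sobolev's inequality, and the left one by Hardy's inequality,
since $|\varphi\n z|\leq|\n w|+C|w|/|x|$ and
$|\varphi\n v|\leq|\n u|+C|u|/|x|$.
\end{pf}

\section{Behavior of solutions at the singularity}\label{s:sing}

For $0\leq r\leq R$ we define on $B_R$
\[
G_r(x):=\max\{|x|,r\}^{-\kappa}-R^{-\kappa}\geq0.
\]

\begin{Lemma}\label{l:id}
In the setting of Lemma \ref{l:sub}, let $u$ be continuous in
$\overline{B_R}\setminus\{0\}$. Then, for $0<r\leq R$,
\begin{align}
\kappa\av{v}_r&=\kappa\av{v}_R+\int_{B_R}q\varphi^2v\,G_r\,dx,
\label{eq:first}\\
\frac\kappa2\av{v^2}_r+\int_{B_R}\varphi^2|\n v|^2G_r\,dx
&=\frac\kappa2\av{v^2}_R+\int_{B_R}q\,u^2G_r\,dx.\label{eq:second}
\end{align}
\end{Lemma}

\begin{pf}
The function $G_r$ is Lipschitz and vanishes on $\partial B_R$, while
$\varphi,u\in H^1(B_R)$. Hence $z=G_r$ and $z=vG_r$ are admissible in
\eqref{eq:v}. For $g=v$ and $g=v^2$, formula \eqref{eq:polar} gives
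\[
\int_{B_R}\varphi^2\,\n g\cdot\n G_r\,dx
=-\kappa\int_r^R\frac{d}{dt}\av{g}_t\,dt=\kappa\big(\av{g}_r-\av{g}_R\big).
\]
Since $\n v\cdot\n(vG_r)=|\n v|^2G_r+\frac12\n(v^2)\cdot\n G_r$, the two
choices of $z$ yield \eqref{eq:first} and \eqref{eq:second}.
\end{pf}

The last term in \eqref{eq:second} is at most
\[
I(r):=\int_{B_R}|q|\,u^2\max\{|x|,r\}^{-\kappa}\,dx,
\]
which is finite for $r>0$ because $qu^2\in L^1(B_R)$. We record that, for
$r,t\in(0,R]$,
\begin{equation}\label{eq:I}
\av{v^2}_t\leq\av{v^2}_R+\frac2\kappa I(t)\qquad\text{and}\qquad
\min\{1,t/r\}^\kappa I(t)\leq I(r).
\end{equation}
The first inequality comes from \eqref{eq:second}, and the second from
$\min\{1,t/r\}\max\{|x|,r\}\leq\max\{|x|,t\}$. Together they give the key
estimate.

\begin{Lemma}\label{l:key}
In the setting of Lemma \ref{l:id}, suppose that $|q|\leq K|x|^{-2+\e}$ in
$B_R$ and $KR^\e/\e\leq\kappa/4$. Then
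\begin{equation}\label{eq:key}
\sup_{0<r\leq R}\av{v^2}_r\leq2\av{v^2}_R\qquad\text{and}\qquad
\int_{B_{R/2}}|x|^{2-N}|\n v|^2\,dx<\infty.
\end{equation}
\end{Lemma}

\begin{pf}
By \eqref{eq:polar} and \eqref{eq:I},
\[
I(r)\leq K\int_0^Rt^{\e-1}\min\{1,t/r\}^\kappa\av{v^2}_t\,dt
\leq\frac{KR^\e}\e\Big(\av{v^2}_R+\frac2\kappa I(r)\Big)
\leq\frac\kappa4\av{v^2}_R+\frac12I(r).
\]
Thus $I(r)\leq\frac\kappa2\av{v^2}_R$, and the left-hand side of
\eqref{eq:second} is at most $\kappa\av{v^2}_R$ for every $r$. This proves the
first claim. The second follows by monotone convergence as $r\to0$, since
$\varphi^2G_0\geq(1-2^{-\kappa})(\min\psi_1)^2|x|^{2-N}$ in $B_{R/2}$.
\end{pf}

\begin{pfn}{Theorem \ref{t:main}}
By interior regularity, $u$ and $v=u/\varphi$ are continuous in
$\Omega\setminus\{0\}$. Let $\overline{B_R}\subset\Omega$ and choose $K$ with
$|q|\leq K|x|^{-2+\e}$ in $B_R$; in particular $q\in L^{N/2}(B_R)$. Fix
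$R_0\leq R$ with $KR_0^\e/\e\leq\kappa/4$, so that \eqref{eq:key} holds with
$R_0$ in place of $R$.

\smallskip\noindent{\bf Step 1: the means converge.}
By \eqref{eq:key} and continuity, $\av{|v|}_t\leq\av{v^2}_t^{1/2}$ is bounded
on $(0,R]$. Therefore
\[
\int_{B_R}|q|\varphi^2|v|\,|x|^{-\kappa}\,dx
\leq K\int_0^Rt^{\e-1}\av{|v|}_t\,dt<\infty,
\]
and dominated convergence in \eqref{eq:first} gives
\begin{equation}\label{eq:ell}
\ell:=\lim_{r\to0}\av{v}_r
=\av{v}_R+\frac1\kappa\int_{B_R}q\,u\,\varphi\,
\big(|x|^{-\kappa}-R^{-\kappa}\big)\,dx.
\end{equation}
Written in polar coordinates, this is the right-hand side of
\eqref{eq:cauchy}.

\smallskip\noindent{\bf Step 2: $v$ converges.}
For small $\lambda>0$ let $g_\lambda(y):=v(\lambda y)-\ell$, $y\in A$. As
$\lambda\to0$ we have $\av{g_\lambda}_1\to0$ by Step 1 and, by \eqref{eq:key},
\[
\int_A|\n g_\lambda|^2\,dy
\leq2^{N-2}\int_{B_{2\lambda}}|x|^{2-N}|\n v|^2\,dx\to0.
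\]
Hence $\|g_\lambda\|_{L^2(A)}\to0$ by \eqref{eq:poinc}. Since $\varphi$ is
homogeneous, \eqref{eq:v} shows that
\[
-\dive(\varphi^2\n g_\lambda)
=q_\lambda\varphi^2g_\lambda+\ell\,q_\lambda\varphi^2\quad\text{in }A.
\]
On $A$ the weight $\varphi^2$ lies between two positive constants, and
$\|q_\lambda\|_{L^\infty(A)}\to0$. So \eqref{eq:int} yields
\[
\max_{|x|=\lambda}|v(x)-\ell|=\max_{|y|=1}|g_\lambda(y)|\to0.
\]
This proves the continuity of $u/\varphi$ and formula \eqref{eq:cauchy}.

\smallskip\noindent{\bf Step 3: the sign of the limit.}
Let $u\geq0$, so that $\ell\geq0$, and put
$m:=\sup_{0<r\leq R_0}\av{v}_r<\infty$. If $\ell=0$, then \eqref{eq:ell}, applied
with any radius $r\leq R_0$ in place of $R$, gives
\[
\av{v}_r\leq\frac K\kappa\int_0^rt^{\e-1}\av{v}_t\,dt\leq\frac m4.
\]
Hence $m=0$ and $u=0$ in $B_{R_0}$. By the strong maximum principle
\cite[Theorem 8.19]{GT}, applied away from the origin, $u$ vanishes on the
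component of $\Omega$ containing $0$.
\end{pfn}

\begin{remark}
Theorem \ref{t:main} remains true if the bound on $q$ near $0$ is weakened to
$|q(x)|\leq\omega(|x|)|x|^{-2}$, where $\omega(t)\to0$ as $t\to0$ and
$\int_0\omega(t)\,dt/t<\infty$. It suffices to replace $Kt^\e$ by $\omega(t)$
and $KR^\e/\e$ by $\int_0^R\omega(t)\,dt/t$ throughout this section.
\end{remark}

\section{A Brezis--Kato type estimate}\label{s:bk}

For summable potentials we repeat the argument of Lemma \ref{l:key}, after
using \eqref{eq:int} to bound $v^2$ pointwise by its means.

\medskip
\begin{pfn}{Theorem \ref{t:bk}}
Let $q=\varphi^{2^*-2}V$, $v=u/\varphi$, and
$d=\dist(\Omega',\partial\Omega)$. Constants $C$ depend only on the quantities
listed in the statement, and constants $C_R$ also on $R$. We have
$|q|^{N/2}=\varphi^{2^*}|V|^{N/2}\in L^1(\Omega)$ by H\"older's inequality, and
$q\in L^s_{\rm loc}(\Omega\setminus\{0\})$. Thus $u$ is continuous away from
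$0$ and Lemma \ref{l:id} applies.

If $\Omega'\cap B_{d/2}=\emptyset$, the theorem follows from \eqref{eq:int},
applied to $u$ on balls of radius $d/4$. Otherwise $B_{d/2}\subset\Omega$. For
$R\leq d/8$, estimate \eqref{eq:int} on balls of radius $R/2$ then gives
\begin{equation}\label{eq:out}
|v|\leq C_R\|u\|_{L^{2^*}(\Omega)}\quad\text{in }
(\Omega'\cup\overline{B_{2R}})\setminus B_R.
\end{equation}
It remains to bound $v$ in $B_R$ for a suitable $R$.

Put $\e:=\frac{\kappa(2s-N)}{s(N-2)}>0$. For $\lambda\leq d/8$, a change of
variables gives
\[
\|q_\lambda\|_{L^s(A)}^s
\leq C\lambda^{2s-N+\sigma((2^*-2)s-2^*)}\|V\|^s
=C\lambda^{s\e}\|V\|^s.
\]
Summing over dyadic annuli, we deduce that
\[
\int_{B_R}|q|\,|x|^{2-N}\,dx\leq C\sum_{j\geq0}\|q_{2^{-j}R}\|_{L^1(A)}
\leq CR^\e.
\]
Let $m:=\sup_{R\leq\tau\leq2R}\av{v^2}_\tau$. For $0<|x|=t\leq R$, we apply
\eqref{eq:int} to $v(t\,\cdot)$ on $A$ and then use both inequalities in
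\eqref{eq:I}, obtaining
\begin{equation}\label{eq:pt}
v^2(x)\leq C\sup_{t/2<\tau<2t}\av{v^2}_\tau\leq C\big(m+I(t)\big).
\end{equation}
By \eqref{eq:pt} and the second inequality in \eqref{eq:I},
\[
I(r)\leq C\int_{B_R}|q|\,|x|^{2-N}\min\{1,|x|/r\}^\kappa v^2\,dx
\leq CR^\e\big(m+I(r)\big).
\]
Fix $R$ so that $CR^\e\leq1/2$. Then $I(r)\leq m$ for all $r\in(0,R]$, and
\eqref{eq:pt} gives $v^2\leq Cm$ in $B_R\setminus\{0\}$. Since
$m\leq C\|u\|^2_{L^{2^*}(\Omega)}$ by \eqref{eq:out}, the proof is complete.
\end{pfn}

\section{The semilinear problem}\label{s:semi}

We reduce Theorem \ref{t:semi} to Theorem \ref{t:main} by Widman's hole-filling
argument \cite{widman} and the following standard form of the Brezis--Kato
lemma \cite{BK}, in which no singular potential appears.

\begin{Lemma}\label{l:small}
Given $M>0$, there are $\delta,C>0$, depending only on $N$ and $M$, with the
following property. If $w\in H^1(B_1)$ weakly solves $-\Delta w=Ww$, with
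$|W|\leq M(1+|w|^{2^*-2})$ and $\|w\|_{L^{2^*}(B_1)}\leq\delta$, then
$\|w\|_{L^\infty(B_{1/2})}\leq C\|w\|_{L^{2^*}(B_1)}$.
\end{Lemma}

\begin{pf}
Let $p=2^*/2$ and $w_n=w\min\{|w|,n\}^{p-1}$, and fix
$\zeta\in C^\infty_{\rm c}(B_1)$ equal to $1$ in $B_{3/4}$. We test with
$\zeta^2w\min\{|w|,n\}^{2p-2}$ and use the inequalities of Young, Sobolev, and
H\"older. Since $w_n^2\leq|w|^{2^*}$, we get
\[
\|\zeta w_n\|_{L^{2^*}}^2
\leq C\int_{B_1}\big(|\n\zeta|^2+|W|\zeta^2\big)w_n^2\,dx
\leq C\delta^{2^*}+C\delta^{2^*-2}\|\zeta w_n\|_{L^{2^*}}^2.
\]
For small $\delta$ the last term can be absorbed. Letting $n\to\infty$, we
obtain a bound for $|w|^p$ in $L^{2^*}(B_{3/4})$, hence for $W$ in
$L^{pN/2}(B_{3/4})$. As $p>1$, \eqref{eq:int} applies.
\end{pf}

\begin{pfn}{Theorem \ref{t:semi}}
Set $q=f(\cdot,u)/u$ where $u\neq0$ and $q=0$ elsewhere. Then $u$ solves
\eqref{eq:lin} and $|q|\leq C(1+|u|^{2^*-2})\in L^{N/2}(\Omega)$. We verify
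that $q$ satisfies the hypotheses of Theorem \ref{t:main}.

Let $Y(r):=\int_{B_r}|u|^{2^*}dx$. For small $r$, take a Lipschitz function
$\zeta$ with $\zeta=1$ in $B_r$, $\zeta=0$ outside $B_{2r}$, and
$|\n\zeta|\leq1/r$. Testing with $\zeta^2u$, we find
\[
\big(1-\Lambda_N(a)-C\|q\|_{L^{N/2}(B_{2r})}\big)\int_{B_{2r}}|\n(\zeta u)|^2dx
\leq\frac1{r^2}\int_{B_{2r}\setminus B_r}u^2\,dx.
\]
By the inequalities of Sobolev and H\"older, $Y(r)\leq C(Y(2r)-Y(r))$ for all
small $r$, that is, $Y(r)\leq\frac C{1+C}Y(2r)$. Hence $Y(r)=O(r^\beta)$ for
some $\beta\in(0,N)$.

Now let $x_0\neq0$ and $0<\lambda\leq\min\{1,|x_0|/2\}$, with
$x_0+B_\lambda\subset\Omega$. The function
$w(y)=\lambda^{(N-2)/2}u(x_0+\lambda y)$ solves an equation as in Lemma
\ref{l:small}, with $M$ independent of $x_0$ and $\lambda$, and
$\|w\|_{L^{2^*}(B_1)}=\|u\|_{L^{2^*}(x_0+B_\lambda)}$. Taking $\lambda$ small,
we see that $u$ and $q$ are locally bounded in $\Omega\setminus\{0\}$. Taking
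$\lambda=|x_0|/2$ with $x_0$ near $0$, we obtain
\[
|u(x_0)|\leq C|x_0|^{-(N-2)/2}\,Y(2|x_0|)^{1/2^*}.
\]
Therefore $q(x)=O(|x|^{-2+2\beta/N})$ as $x\to0$, and Theorem \ref{t:main}
applies.
\end{pfn}

\end{document}
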